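\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Explicit non-K\"ahler Calabi-Yau $3$-folds]
{An explicit construction of non-K\"ahler Calabi-Yau $3$-folds
with arbitrarily large $b_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hashimoto and Sano on simply connected
Calabi-Yau $3$-folds with large second Betti number. The $3$-folds are glued
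from three pieces defined by equations $xy=q$ over a K3 surface, and no
deformation theory is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following \cite{HS}, we call a compact complex manifold $X$ {\it Calabi-Yau} if
$\omega_X\simeq\cO_X$ and both $H^i(X,\cO_X)$ and $H^0(X,\Omega^i_X)$ vanish for
$0<i<\dim X$. No K\"ahler metric is required. Hashimoto and Sano proved that the
second Betti number of such $3$-folds is unbounded, in the following form.

\begin{thm}[{\cite[Theorem 1.1]{HS}}]\label{thm:HS}
For every integer $a\ge1$, there is a simply connected Calabi-Yau $3$-fold $X$ of
algebraic dimension $1$ whose second Betti number and Euler number are
\[
b_2(X)=a+3,\qquad e(X)=-256a^2+32a-224.
\]
\end{thm}

We prove this by writing down suitable manifolds. The construction also lets us
choose the two invariants independently.

\begin{thm}\label{thm:main}
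Let $b\ge4$ be an integer and let $c\le-12b-100$ be a multiple of $4$. Then there
is a simply connected Calabi-Yau $3$-fold $X$ of algebraic dimension $1$ with
$b_2(X)=b$ and $e(X)=c$.
\end{thm}

Theorem \ref{thm:HS} is the case $b=a+3$, $c=-256a^2+32a-224$, where the required
inequality reads $256a^2-44a+88\ge0$. We do not claim that our $3$-folds are
deformation equivalent to those of \cite{HS}.

Before \cite{HS}, Friedman \cite{Fr} had found infinitely many topological types
with $b_2=0$. The examples of \cite{HS}, and the later ones of Sano
\cite{Sa1,Sa2}, are smoothings of normal crossing varieties (see \cite{Le2} for a
recent survey). Their existence rests on the log deformation theory of
Kawamata--Namikawa \cite{KN}, applied to a non-projective central fiber. Their
topology is studied through the Clemens contraction, and their algebraic
dimension is computed for a very general fiber by specializing line bundles. The
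proof below needs none of these steps. Simple connectedness and all the vanishing
conditions follow from one lemma on K3 fibrations, and the algebraic dimension is
read off from one ruled surface.

Several ideas are borrowed. The use of a $(2,2,2)$-surface with two involutions
preserving an elliptic fibration, and of elliptic fibers to increase $b_2$, is
due to Hashimoto--Sano \cite{HS}. Two of our pieces are twisted forms of the
blocks of Kovalev--Lee \cite{KL}, which are halves of Borcea--Voisin $3$-folds
\cite{Bo,Vo}. Lee \cite{Le1} obtained a non-K\"ahler Calabi-Yau $4$-fold by
smoothing a union of two such untwisted blocks, whose involutions generate an
infinite group. Holomorphic gluing along annulus bundles was used by
Koike--Uehara \cite{KU} to construct K3 surfaces. There is also a close relation
to the torus fibrations in Alp\"oge's construction of complex structures on $S^6$
(Remark \ref{rem:torus}).

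\subsection{Sketch of the construction}

Let $S\to\bP^1$ be an elliptic K3 surface with fiber class $F$ and with two
non-symplectic involutions $\sigma_1,\sigma_2$ over $\bP^1$. If two line bundles
on $S$ satisfy $L+M=dF$ with $d\ge0$, a small section $q$ of $dF$ defines a
$3$-fold
\[
\{xy=q,\ |x|\le1,\ |y|\le1\}\subset L\oplus M
\]
with trivial canonical bundle. Near its two boundary components it coincides with
$L$ and with $M$, near their unit circle bundles. When $M=\sigma_i^*L$, we can
divide by an involution exchanging $x$ and $y$, which leaves one boundary
component. We take two such quotients, for line bundles $L_1$ and $L_2$, and join
them by the piece for $(-L_1,-L_2)$. The gluing map is $x\mapsto x^{-1}$.

This requires
\[
L_1+\sigma_1^*L_1=d_1F,\qquad L_2+\sigma_2^*L_2=d_2F,\qquad -L_1-L_2=d_0F
\]
with all $d_j\ge0$. For $\sigma_1=\sigma_2$ these equations force
$d_1+d_2+2d_0=0$. For two different involutions of a $(2,2,2)$-surface, all three
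degrees can be arbitrarily large. We find $b_2=d_0+4$, and we use $d_1$, $d_2$ and
at most five nodes to prescribe the Euler number.

\subsection{Notations}

We write $\Pic S$ additively, and use one letter for a line bundle, its total
space and its first Chern class. Singular cohomology has coefficients in $\bQ$.

\section{Preliminaries}

A K3 surface is a compact connected complex surface $T$, not necessarily
projective, with $\omega_T\simeq\cO_T$ and $H^1(T,\cO_T)=0$. It is simply
connected, has Euler number $24$, and has no non-zero holomorphic $1$-form or
vector field \cite[Chapter VIII]{BHPV}. The following criterion is proved by
standard arguments.

\begin{lem}\label{lem:criterion}
Let $X$ be a compact connected complex manifold of dimension $3$ with
$\omega_X\simeq\cO_X$. Let $f\colon X\to\bP^1$ be a surjective holomorphic map
whose fibers $X_t$ are connected and reduced. Assume that a general fiber has
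Euler number $24$ and that at least three fibers are singular. Then $X$ is a
simply connected Calabi-Yau $3$-fold.
\end{lem}

\begin{proof}
Every $X_t$ has trivial dualizing sheaf by adjunction, so
$h^2(\cO_{X_t})=h^0(\cO_{X_t})=1$. Since $f$ is flat, $\chi(\cO_{X_t})$ is
constant, and it equals $24/12=2$ by Noether's formula. Hence
$h^1(\cO_{X_t})=0$ for all $t$. Thus the smooth fibers are K3 surfaces, and
$R^1f_*\cO_X=0$. As $f_*\cO_X=\cO_{\bP^1}$, we get $H^1(X,\cO_X)=0$. Serre
duality then gives $H^2(X,\cO_X)=0$.

Let $B\subset\bP^1$ be the set of regular values. Since the fibers are reduced,
$f$ has a local holomorphic section near every point of $\bP^1$. The group
$\pi_1(f^{-1}(B))\simeq\pi_1(B)$ surjects onto $\pi_1(X)$, and it is normally
generated by small loops around the critical values. These loops bound discs in
the local sections, so $\pi_1(X)=\{1\}$.

A holomorphic $1$-form on $X$ restricts to zero on every smooth fiber, so over
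$B$ it is the pull-back of a $1$-form $\beta$. The local sections extend $\beta$
holomorphically to $\bP^1$. Hence $\beta=0$, and $H^0(X,\Omega^1_X)=0$.

Finally, $\Omega^2_X\simeq T_X$. If $v$ is a vector field on $X$, then
$df(v)\in H^0(X,f^*T_{\bP^1})=H^0(\bP^1,T_{\bP^1})$ vanishes at three critical
values, so it is zero. Thus $v$ is tangent to the K3 fibers, and $v=0$.
\end{proof}

\section{Construction of non-K\"ahler Calabi-Yau $3$-folds by gluing}

\subsection{Construction of the examples}

Let $S\subset\bP^1\times\bP^1\times\bP^1$ be a general surface of degree
$(2,2,2)$. It is a K3 surface, and we fix a holomorphic $2$-form $\eta\ne0$ on
it. Let $p,p_1,p_2\colon S\to\bP^1$ be the three projections and $F,H_1,H_2$ the
corresponding pull-backs of $\cO(1)$. These classes have square $0$ and pairwise
products $2$, so they span a $3$-dimensional subspace $\Lambda\subset H^2(S)$.

Put $E_t:=p^{-1}(t)$. The reducible, non-reduced and cuspidal curves form a
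subset of codimension $2$ in $|\cO_{\bP^1\times\bP^1}(2,2)|$, and the general
conic $t\mapsto E_t$ misses it. So every $E_t$ is reduced and irreducible, with
at most one node and no other singularity. As $e(S)=24$, there are $24$ nodal
fibers.

For $i=1,2$, the map $(p,p_i)\colon S\to\bP^1\times\bP^1$ is a finite double
cover branched along a smooth $(4,4)$-curve. Let $\sigma_i$ be the covering
involution. From the quotient $\bP^1\times\bP^1$ we see that
\[
\sigma_i^*\eta=-\eta,\qquad H^2(S)^{\sigma_i}=\bQ F\oplus\bQ H_i.
\]
The fixed curve $R_i$ of $\sigma_i$ is connected of genus $9$. It meets a smooth
fiber transversally in four points. It meets a nodal fiber at the node, and
transversally in two other points.

\begin{claim}\label{claim:delta}
The line bundle $\delta:=H_2-H_1$ has the following properties.
\begin{enumerate}
\item[(i)] $\delta+\sigma_1^*\delta=2F$ and $\delta+\sigma_2^*\delta=-2F$.
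\item[(ii)] There is a smooth fiber $E_{t_0}$ such that $\delta|_{E_{t_0}}$ has
infinite order in $\Pic^0E_{t_0}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
(i) This is well known (cf.\ \cite[Section 3.1]{HS}). Let $\{i,j\}=\{1,2\}$. The
map $(p,p_i)$ sends a general fiber of $p_j$ isomorphically onto a $(2,2)$-curve.
Pulling this curve back gives $H_j+\sigma_i^*H_j=2F+2H_i$. Together with
$\sigma_i^*H_i=H_i$, this proves (i).

(ii) We have $\delta\cdot F=0$ and $\delta^2=-4$. Suppose that (ii) fails. Since
$\bP^1$ is uncountable, some $r\delta$ with $r>0$ is trivial on infinitely many
fibers. Then $p_*\cO_S(r\delta)\ne0$ by semicontinuity, so $r\delta+lF$ is
effective for large $l$. An effective divisor orthogonal to $F$ is a sum of
fibers and has square $0$. But $(r\delta+lF)^2=-4r^2$.
\end{proof}

Next we define the pieces to be glued.

\begin{defn}\label{defn:block}
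Let $L,M$ be non-trivial Hermitian line bundles on $S$ with an isomorphism
$L\otimes M\simeq p^*\cO(d)$, where $d\ge0$. Let $0\ne q\in H^0(\bP^1,\cO(d))$
have simple zeros $t_1,\dots,t_d$, exactly $k$ of which are critical values of
$p$. We regard $q$ as a section of $L\otimes M$ and assume that $|q|<1$ on $S$.
Put
\[
W:=\{(s,x,y)\mid s\in S,\ x\in L_s,\ y\in M_s,\ xy=q(s),\ |x|\le1,\ |y|\le1\}.
\]
The singular points of $W$ are the $k$ points where $x=y=0$ and $s$ is the node of
some $E_{t_j}$. Near each of them $W$ has the equation $xy=uv$, and we replace the
point by a $\bP^1$, using either of the two small resolutions. We denote the
result by $U=U(L,M,q)$ and its projection by $\rho\colon U\to S$.
\end{defn}

Thus $U$ is a compact complex manifold with boundary. Solving for $y$ gives an
isomorphism
\begin{equation}\label{eq:collar}
U\cap\{x\ne0\}\simeq\{x\in L\mid x\ne0,\ |q|\le|x|\le1\},
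\end{equation}
and likewise for $y\neq0$. The boundary of $U$ is the disjoint union of the unit
circle bundles $\Sigma(L)$ and $\Sigma(M)$. We have $\rho^*E_{t_j}=Z_j+Z_j'$,
where $Z_j$ is given by $x=0$ and $Z_j'$ by $y=0$. Away from the exceptional
curves these divisors are disc bundles over $E_{t_j}$, so they are irreducible.

\begin{lem}\label{lem:block}
Let $U=U(L,M,q)$.
\begin{enumerate}
\item[(i)] The form $\Omega:=\rho^*\eta\wedge dx/x=-\rho^*\eta\wedge dy/y$ is
holomorphic and nowhere zero on $U$.
\item[(ii)] $e(U)=2k$.
\item[(iii)] We have $H^1(\Sigma(L))=0$ and $H^2(\Sigma(L))=H^2(S)/\bQ L$, and
there is an exact sequence
\[
0\to\bigoplus_{j=1}^d\bQ[Z_j]\to H^2(U)\to H^2(\Sigma(L))\to0.
\]
In particular, $H^2(U)$ is spanned by $\rho^*H^2(S)$ and the classes $[Z_j]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The wedge product of $\eta$ with any local holomorphic $1$-form on $S$ is
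zero. So the two expressions do not depend on the local frames of $L$ and $M$,
and they agree where $xy\ne0$. By \eqref{eq:collar} they define a nowhere zero
form outside the curve $\{x=y=0\}$. This curve has codimension $2$, so the form
extends without zeros.

(ii) The fibers of $W\to S$ are contractible over $\bigcup E_{t_j}$ and are annuli
elsewhere. Hence $e(W)=\sum e(E_{t_j})=k$. Each small resolution adds $1$.

(iii) The first two statements follow from the Gysin sequence, since $L\ne0$ in
$H^2(S)$. They show that $\rho^*H^2(S)$ surjects onto $H^2(\Sigma(L))$. Let
$Z:=\bigcup Z_j$. By \eqref{eq:collar}, $U\setminus Z$ deformation retracts onto
$\Sigma(L)$. The classes of the irreducible components of $Z$ form a basis of
$H^2(U,U\setminus Z)$. So our sequence is part of the long exact sequence of the
pair $(U,U\setminus Z)$.
\end{proof}

Now fix $i\in\{1,2\}$. Let $L$ be a Hermitian line bundle such that
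$L+\sigma_i^*L=dF$ with $d>0$, and such that $F,H_i,L$ form a basis of $\Lambda$.
In Definition \ref{defn:block}, take $M=\sigma_i^*L$ with the pulled-back metric.
Both $q(s)$ and $q(\sigma_i(s))$ lie in $L_s\otimes L_{\sigma_i(s)}$. These two
sections have the same divisor and agree on $R_i$, which is not contained in that
divisor. So they are equal, and
\[
\tau(s,x,y):=(\sigma_i(s),y,x)
\]
is an involution of $W$. It exchanges the two boundary components.

\begin{lem}\label{lem:cap}
The involution $\tau$ lifts to $U$, and its fixed locus is a smooth connected
compact curve $C$, finite over $\bP^1$. Let $Y=Y_i(L,q)$ be the quotient by $\tau$
of the blow-up of $U$ along $C$. Then $Y$ is a complex manifold with boundary
$\Sigma(L)$, and the following hold.
\begin{enumerate}
\item[(i)] $\Omega$ induces a nowhere zero holomorphic $3$-form on $Y$.
\item[(ii)] $e(Y)=4k-6d-48$.
\item[(iii)] The restriction $H^2(Y)\to H^2(\Sigma(L))$ has $1$-dimensional kernel
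and has image $\Lambda/\bQ L$.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed locus of $\tau$ in $W$ is given by $s\in R_i$ and $x=y$. It is the
double cover $x^2=q$ of $R_i$, which is smooth away from the singular points of
$W$.

Near the node of some $E_{t_j}$, choose a frame of $L$ and use its pull-back as a
frame of $M$. Choose coordinates on $S$ with $\sigma_i(z,w)=(z,-w)$. Then $q$ is
an invariant function with a non-degenerate critical point, so
$q=z^2\alpha(z)-w^2\beta(z,w^2)$ with units $\alpha,\beta$. In the coordinates
$u,v:=z\sqrt\alpha\pm w\sqrt\beta$, we have
\[
W=\{xy=uv\},\qquad\tau(u,v,x,y)=(v,u,y,x).
\]
After exchanging $u$ and $v$ if necessary, $U$ is the closure of the graph of
$\zeta=x/u=v/y\in\bP^1$. So $\tau$ lifts by $\zeta\mapsto1/\zeta$, and its fixed
locus here consists of the two disjoint curves
$\{\zeta=\pm1,\ x=y=\pm u=\pm v\}$. Therefore $C$ is the normalization of the
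double cover. It is branched over the $4d-2k>0$ simple zeros of $q|_{R_i}$. Hence
it is connected, and
\[
e(C)=2e(R_i)-(4d-2k)=-32-4d+2k.
\]

(i) Near a point of $C$ we can write $\tau(z_1,z_2,z_3)=(z_1,-z_2,-z_3)$. Then
$(z_1,z_2^2,z_3/z_2)$ and $(z_1,z_3^2,z_2/z_3)$ are charts of $Y$, and
$dz_1\wedge dz_2\wedge dz_3$ is holomorphic and nowhere zero in both. Since
$\tau^*\Omega=-\rho^*\eta\wedge dy/y=\Omega$, we obtain (i).

(ii) The image $G\subset Y$ of the exceptional divisor is a $\bP^1$-bundle over
$C$, and $\tau$ acts freely on $U\setminus C$. So
\[
e(Y)=\tfrac12\bigl(2k-e(C)\bigr)+2e(C)=4k-6d-48.
\]

(iii) Taking invariants in the blow-up formula gives
$H^2(Y)=\bQ[G]\oplus H^2(U)^\tau$. We average the generators in Lemma
\ref{lem:block}(iii). Since $[Z_j]+\tau^*[Z_j]=[Z_j]+[Z_j']=\rho^*F$, we find that
$H^2(U)^\tau$ is spanned by $\rho^*F$ and $\rho^*H_i$. These two classes restrict
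to a basis of $\Lambda/\bQ L$, and $[G]$ restricts to zero.
\end{proof}

\begin{thm}\label{thm:example}
Let $m,n,k$ be integers with $m\ge0$, $n\ge m+3$ and $0\le k\le5$. Then there is a
compact connected complex manifold $X=X(m,n,k)$ of dimension $3$ with
\[
\omega_X\simeq\cO_X,\qquad b_2(X)=m+4,\qquad e(X)=12m-96-4(6n-k).
\]
\end{thm}

\begin{proof}
{\bf (The three pieces)} Put $L_1:=n\delta$ and $L_2:=-n\delta-mF$. Then
$F,H_i,L_i$ form a basis of $\Lambda$ for $i=1,2$, and Claim \ref{claim:delta}(i)
gives
\[
-L_1-L_2=mF,\qquad L_1+\sigma_1^*L_1=2nF,\qquad L_2+\sigma_2^*L_2=2(n-m)F.
\]
Choose Hermitian metrics on $L_1,L_2$, and give their duals the dual metrics. Let
$t_0$ be as in Claim \ref{claim:delta}(ii). Choose non-zero binary forms
$q_0,q_1,q_2$ of degrees $m$, $2n$, $2(n-m)$, each with simple zeros, such that
\begin{itemize}
\item $q_1$ vanishes at exactly $k$ critical values of $p$, and $q_0,q_2$ vanish
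at none;
\item $q_1(t_0)=q_2(t_0)=0$ and $q_0(t_0)\ne0$.
\end{itemize}
This is possible because $2n\ge6\ge k+1$. Scale the forms so that $|q_j|<1$, and
put
\[
U_0:=U(-L_1,-L_2,q_0),\qquad U_i:=U(L_i,\sigma_i^*L_i,q_i),\qquad
Y_i:=Y_i(L_i,q_i)
\]
for $i=1,2$. We write $x_j,y_j,\Omega_j$ for the fiber coordinates and the
$3$-form of $U_j$, and $\tau_i$ for the involution of $U_i$.

\smallskip
\noindent{\bf (Gluing)} Let $\Sigma_i:=\Sigma(L_i)=\partial Y_i$. We identify
$\Sigma_1$ and $\Sigma_2$ with the two boundary components of $U_0$ by
\begin{equation}\label{eq:glue}
x_1=x_0^{-1},\qquad x_2=y_0^{-1},
\end{equation}
and obtain a closed connected manifold
\[
X:=Y_1\cup_{\Sigma_1}U_0\cup_{\Sigma_2}Y_2.
\]
By \eqref{eq:collar}, for small $\epsilon>0$ the set
$\{1-\epsilon<|x_i|\le1\}\subset L_i$ is a neighborhood of $\Sigma_i$ in $Y_i$. By
\eqref{eq:collar} and \eqref{eq:glue}, the set
$\{1\le|x_i|<1+\epsilon\}\subset L_i$ is a neighborhood of $\Sigma_i$ in $U_0$.
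Their union is an open subset of $L_i$. This makes $X$ a complex manifold.

On this open subset of $L_i$, the form $\Omega_i$ is $\eta\wedge dx_i/x_i$, and
$\Omega_0$ is $(-1)^i\eta\wedge dx_i/x_i$. So $-\Omega_1$, $\Omega_0$ and
$\Omega_2$ glue to a trivialization of $\omega_X$. Since $e(U_0)=e(\Sigma_i)=0$,
Lemma \ref{lem:cap}(ii) gives
\[
e(X)=(4k-12n-48)+\bigl(-12(n-m)-48\bigr)=12m-96-4(6n-k).
\]

\begin{claim}
We have $b_2(X)=m+4$.
\end{claim}

\begin{proof}[Proof of Claim]
As $H^1(\Sigma_i)=0$, the Mayer--Vietoris sequence identifies $H^2(X)$ with the
space of triples in $H^2(Y_1)\oplus H^2(U_0)\oplus H^2(Y_2)$ that agree on
$\Sigma_1$ and $\Sigma_2$. By Lemma \ref{lem:cap}(iii), we get
$b_2(X)=2+\dim V$, where
\[
V:=\{\xi\in H^2(U_0)\mid \xi|_{\Sigma_i}\in\Lambda/\bQ L_i\ \text{ for }i=1,2\}.
\]
By Lemma \ref{lem:block}(iii), the condition for $i=1$ defines a subspace of
dimension $m+2$, spanned by $\rho^*\Lambda$ and $[Z_1],\dots,[Z_m]$. All these
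classes also satisfy the condition for $i=2$, because $[Z_j]=\rho^*F-[Z_j']$ and
$Z_j'$ is disjoint from $\Sigma_2$. Hence $\dim V=m+2$.
\end{proof}

Thus $X$ has the stated invariants.
\end{proof}

\subsection{Some properties of $X$}

The involutions $\tau_i$ and the gluing \eqref{eq:glue} commute with the maps
$p\circ\rho\colon U_j\to\bP^1$. So these maps induce a holomorphic map
$f\colon X\to\bP^1$.

\begin{prop}\label{prop:CY}
$X=X(m,n,k)$ is a simply connected Calabi-Yau $3$-fold.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:criterion}. A fiber of $U_j\to\bP^1$ is
either an annulus bundle over the reduced curve $E_t$, or a divisor $Z_l+Z_l'$.
In both cases it is reduced and connected, and it meets both boundary components.
Hence the fibers of $f$ are connected.

The exceptional divisors of $Y_1$ and $Y_2$ meet each fiber of $f$ only in curves.
Outside these divisors, $X$ is locally isomorphic over $\bP^1$ to one of the $U_j$
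or $L_i$. So the fibers are divisors without multiple components, that is, they
are reduced. Over each of the $2n\ge6$ zeros of $q_1$, the fiber is singular at
the image of a general point of $Z_l\cap Z_l'$.

For general $t$, the fiber of each $U_j$ is an annulus bundle and has Euler number
$0$. The involution $\tau_i$ fixes eight points of the fiber of $U_i$, two over
each point of $R_i\cap E_t$. So the fiber of $Y_i$ has Euler number
$\frac12(0-8)+2\cdot8=12$, and $e(X_t)=12+0+12=24$.
\end{proof}

\subsection{On non-projectivity of $X$}

\begin{prop}\label{prop:algdim}
Every meromorphic function on $X=X(m,n,k)$ is the pull-back by $f$ of a rational
function on $\bP^1$. In particular, $X$ has algebraic dimension $1$ and is not
K\"ahler.
\end{prop}

\begin{proof}
Let $\overline X:=(U_1/\tau_1)\cup U_0\cup(U_2/\tau_2)$. This is a normal compact
complex space over $\bP^1$, and $X\to\overline X$ is a resolution. So the two
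spaces have the same meromorphic functions.

\begin{claim}
Every prime divisor $D\subset\overline X$ is contained in a fiber.
\end{claim}

\begin{proof}[Proof of Claim]
We first describe the fiber $\overline X_{t_0}$. Put $E:=E_{t_0}$. Over $E$, the
piece $U_0$ is an annulus bundle. For $i=1,2$, the piece $U_i$ is the union of the
disc bundles $\{y_i=0\}$ and $\{x_i=0\}$, which $\tau_i$ exchanges. By
\eqref{eq:glue}, the disc bundles $\{y_1=0\}$, $\{y_2=0\}$ and the annulus bundle
glue, with transition $x_2=1/(q_0x_1)$, to a $\bP^1$-bundle $\pi\colon P\to E$. We
obtain a surjective holomorphic map
\[
\nu\colon P\to\overline X_{t_0}.
\]
The surface $P$ has the disjoint sections $\Gamma_i:=\{x_i=0\}$, and $\Gamma_1$
has normal bundle $L_1|_E=n\delta|_E$. The involution $\tau_i$ acts on
$\Gamma_i\simeq E$ as $\sigma_i$. Hence $\nu|_{\Gamma_i}$ factors through
$p_i\colon E\to E/\sigma_i=\bP^1$.

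Suppose that $D$ surjects onto $\bP^1$. Then it meets the irreducible surface
$\overline X_{t_0}$ and does not contain it. Locally $\overline X$ is a manifold or
the quotient of a manifold by an involution, so $2D$ is Cartier. Thus
$D':=\nu^*(2D)$ is a non-zero effective divisor on $P$. By the factorization
above,
\[
\cO_P(D')|_{\Gamma_i}=\mu_iH_i|_E\quad\text{for some }\mu_i\in\bZ.
\]
Write $D'\sim\lambda\Gamma_1+\pi^*A$ with $\lambda\in\bZ$ and $A\in\Pic E$.
Restricting to $\Gamma_2$ and to $\Gamma_1$ gives
\[
A=\mu_2H_2|_E,\qquad \lambda n\delta|_E+A=\mu_1H_1|_E.
\]
Comparing degrees, we get $\mu_1=\mu_2=:\mu$, and then
$(\lambda n+\mu)\delta|_E=0$. By the choice of $t_0$, this means
$\lambda n+\mu=0$.

A fiber $\ell$ of $\pi$ and the section $\Gamma_1$ are irreducible curves of
self-intersection $0$. Therefore $\lambda=D'\cdot\ell\ge0$ and
$2\mu=D'\cdot\Gamma_1\ge0$. Since $n>0$, we conclude that $\lambda=\mu=0$. So
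$D'\sim0$, which is impossible for a non-zero effective divisor.
\end{proof}

By the claim, the poles of a meromorphic function $\varphi$ on $X$ lie in finitely
many fibers. So $\varphi$ is constant on every other fiber, and
$\varphi=g\circ f$ for a function $g$ defined outside a finite set. Restricting
$\varphi$ to local sections of $f$ shows that $g$ is meromorphic on all of
$\bP^1$.

A compact K\"ahler manifold with $H^2(\cO)=0$ is projective by Kodaira's theorem.
Hence $X$ is not K\"ahler.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:HS}]
Put $m:=b-4$ and $N:=(12m-96-c)/4\in\bZ$. The inequality $c\le-12b-100$ says that
$N\ge6m+13$. So we can write $N=6n-k$ with $0\le k\le5$ and $n\ge m+3$. By Theorem
\ref{thm:example} and Propositions \ref{prop:CY} and \ref{prop:algdim}, the
$3$-fold $X(m,n,k)$ has all the required properties. For Theorem \ref{thm:HS}, the
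parameters are given by
\[
m=a-1,\qquad 6n-k=64a^2-5a+29. \qedhere
\]
\end{proof}

\begin{rem}\label{rem:torus}
The following description was not used above. For general $t$, the involutions
$\tau_1,\tau_2$ extend to the $\bC^*$-bundle of $L_1|_{E_t}$, and their composite
lifts the translation $\sigma_1\sigma_2$ of $E_t$. The quotient by this composite
is a complex $2$-torus, and $X_t$ is its Kummer surface. Quotients of this kind,
over a rational elliptic surface, appear in Engel's treatment \cite{En} of
Alp\"oge's complex structures on $S^6$. For related torus fibrations, Yang
\cite{Ya} also obtains algebraic dimension $1$ by excluding horizontal divisors,
using the monodromy of the smooth fibers.
\end{rem}

\end{document}
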